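\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algorithmic,cite,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\hx}{\hat{\boldsymbol{x}}}
\newcommand{\tx}{\tilde{\boldsymbol{x}}}
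\newcommand{\tr}{\tilde{\boldsymbol{r}}}
\newcommand{\tp}{\tilde{\boldsymbol{p}}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\1}{\boldsymbol{1}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An Order-Sharp Condition for Sparse Recovery With Forward Stagewise Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forward stagewise regression (FS) is the small-step limit of matching pursuit and of least-squares boosting. It has long been regarded as a close relative of the Lasso, but whether it shares the guarantees of the Lasso under the restricted isometry property (RIP) has remained open. We determine, up to an absolute factor, the restricted isometry constant that FS requires. If $\delta_{2K}\leq 1/(100\lceil\log_2 2K\rceil)$, then FS recovers every $K$-sparse signal exactly and uses fewer than $K$ wrong columns along its entire path. Under the same condition, early stopping gives an error of the same order as that of the Lasso, for bounded or Gaussian noise. The logarithm cannot be removed: for every large $K$ and every order $s$, there is a matrix with $\delta_s\leq 50/\ln K$ on which FS ends at a wrong vector for some $K$-sparse signal. More generally, at signal-to-noise ratio $R$, the threshold for matching the Lasso is of order $1/\log\min\{K,\log R\}$.
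\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, restricted isometry property, forward stagewise regression, boosting, matching pursuit, Lasso.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{S}{parse} regression and compressed sensing both start from observations
\begin{equation}\label{e:model}
\y=\A\x+\vv,
\end{equation}
where $\A\in\mathbb{R}^{m\times n}$ is known, $\vv$ is noise, and the unknown $\x$ is $K$-sparse, i.e., has at most $K$ nonzero entries. Throughout, the columns $\A_j$ have unit $\ell_2$ norm. A classical way to estimate $\x$ is to find the column most correlated with the residual, change its coefficient slightly, and repeat. This is Algorithm~\ref{a:FS}. Constant steps give incremental forward stagewise regression~\cite{EfrHJT04}. The steps $h_k=\nu\|\A^T\rr^{k-1}\|_\infty$ give least-squares boosting with learning rate $\nu\in(0,1]$~\cite{Fri01}, and $\nu=1$ is matching pursuit~\cite{MalZ93}. Unlike orthogonal matching pursuit (OMP), these methods never refit the selected coefficients.

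\begin{algorithm}[t]
\caption{Stagewise regression}\label{a:FS}
Input: $\y$, $\A$, step sizes $h_k>0$, and a stopping rule.\\
Start from $k=0$, $\hx^0=\0$, $\rr^0=\y$, and repeat while the rule is not met:
\begin{algorithmic}[1]
\STATE $k=k+1$,
\STATE choose $j\in\argmax_i|\langle\A_i,\rr^{k-1}\rangle|$,
\STATE $\hx^k=\hx^{k-1}+h_k\sgn\langle\A_j,\rr^{k-1}\rangle\,\e_j$,
\STATE $\rr^k=\y-\A\hx^k$.
\end{algorithmic}
Output: $\hx^k$.
\end{algorithm}

As the steps tend to zero, one obtains infinitesimal forward stagewise regression (FS), also called the monotone Lasso~\cite{EfrHJT04,HasTTW07}. An \emph{FS path} is a Lipschitz curve $\hx(\theta)$, $\theta\geq0$, with $\hx(0)=\0$ such that, for almost every $\theta$,
\begin{equation}\label{e:path}
\|\hx'\|_1\leq1,\qquad \langle\A^T\rr,\hx'\rangle=\lambda,
\qquad\text{where }\ \rr=\y-\A\hx,\quad \lambda=\|\A^T\rr\|_\infty .
\end{equation}
While $\lambda>0$, this says that $\hx$ moves at unit $\ell_1$ speed, and that only the most correlated coordinates move, each in the direction of its correlation. The level $\lambda$ decreases to zero in finite time. The path is then frozen, and we call its value the \emph{endpoint}.

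The restricted isometry constant (RIC) $\delta_s$ of $\A$~\cite{CanT05} is the least $\delta$ for which
\[
(1-\delta)\|\uu\|_2^2\leq\|\A\uu\|_2^2\leq(1+\delta)\|\uu\|_2^2\quad\text{for all $s$-sparse }\uu .
\]
An absolute bound on the RIC suffices for the standard sparse estimators. Basis pursuit is exact when $\delta_{2K}<1/\sqrt2$~\cite{CaiZ14}. When $\delta_{2K}$ is a small constant, the suitably tuned Lasso has error $O(\sqrt K\|\A^T\vv\|_\infty)$~\cite{BicRT09}. OMP succeeds in $30K$ iterations when $\delta_{31K}<1/3$~\cite{Zha11}.

Much less is known about FS. Efron, Hastie, Johnstone and Tibshirani~\cite{EfrHJT04} explained why its path often resembles that of the Lasso. The two paths agree under a positive cone condition, or when the Lasso path is monotone, but they differ in general~\cite{EfrHJT04,HasTTW07}. For boosting, B\"uhlmann~\cite{Buh06} proved consistency, and Luo, Spindler and K\"uck~\cite{LuoSK} obtained rates under sparse eigenvalue conditions that are polynomially slower than the Lasso rate. Freund, Grigas and Mazumder~\cite{FreGM17} bounded the training error and the shrinkage. Recently, Su, Li and Liu~\cite{SuLL26} derived the $\ell_1$-type prediction rate for the early-stopped flow, under the premise that $\|\hx\|_1=O(\|\x\|_1)$. In the negative direction, Vogt~\cite{Vog18} showed that boosting can miss $\x$ under arbitrarily strong null space conditions. After normalization his matrices have $\delta_{K+1}$ close to $1$, so they leave the RIP question open.

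To our knowledge, the RIC conditions available for exact recovery by FS all come from forbidding every wrong selection, as is done for matching pursuit in~\cite{GriV06}. The best of them follows from the analysis of OMP by Mo~\cite{Mo15} and by Wen, Zhou, Wang, Tang and Mo~\cite{WenZWTM17}. By~\cite[Lemma~1]{WenZWTM17}, if $\uu\neq\0$ has support $U$, then
\begin{equation}\label{e:wen}
\|\A_U^T\A\uu\|_\infty-\|\A_{U^c}^T\A\uu\|_\infty\geq
\bigl(1-\sqrt{|U|+1}\,\delta_{|U|+1}\bigr)\frac{\|\uu\|_2}{\sqrt{|U|}} .
\end{equation}
Taking $\uu=\x-\hx$ shows that noise-free FS is exact when $\delta_{K+1}<1/\sqrt{K+1}$. Standard random matrices need at least on the order of $K^2$ rows to meet this condition.

In this paper, we instead bound the total number of wrong columns along the path, and we show that the resulting condition has the optimal order. The results are as follows.
\begin{enumerate}[i)]
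\item If $\delta_{2K}\leq1/(100\lceil\log_22K\rceil)$, then FS recovers every $K$-sparse signal from noise-free data. If $\|\A^T\vv\|_\infty\leq\epsilon$, early stopping gives $\|\hx-\x\|_2\leq12\sqrt K\epsilon$. At signal-to-noise ratio $R$, a bound of order $1/\log\log R$ on $\delta_{2K}$ also suffices (Theorem~\ref{t:suff} and Corollary~\ref{c:exact}).
\item Up to a constant, the same error bound holds for Algorithm~\ref{a:FS} with steps below an explicit size (Theorem~\ref{t:disc}).
\item For every large $K$ and every $s$, FS fails on some noise-free instance with $\delta_s\leq50/\ln K$ (Theorem~\ref{t:fail}).
\item With a RIC of order $1/\log\min\{K,\log R\}$, the error of FS can exceed that of the Lasso by an unbounded factor at every stopping time (Theorem~\ref{t:noise}).
\end{enumerate}

Section~\ref{s:pre} fixes notation and states the main lemma. Section~\ref{s:main} contains the sufficient and the necessary conditions, and Section~\ref{s:con} concludes. The proofs are in the appendices.

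\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We write $\Omega$ for the support of $\x$ and call the indices outside $\Omega$ \emph{wrong}. The vectors $\e_j$ form the standard basis, and $\1_i=\e_1+\dots+\e_i$. For an index set $S$, $\A_S$ consists of the corresponding columns, and $\PP_S$ is the orthogonal projector onto their span. A norm without a subscript is the Euclidean or the spectral norm. For a real function $f$ on an interval $I$, $\osc_If=\max_If-\min_If$. A prime denotes $d/d\theta$, and a dot denotes $d/dt$, where
\[
t=\ln\bigl(\lambda(0)/\lambda(\theta)\bigr).
\]

\subsection{A useful lemma}

If the columns were orthonormal, each correlation would equal the corresponding coefficient error. The next lemma controls the discrepancy between the two, relative to the largest correlation, at all times at once.

\begin{lemma}\label{l:main}
Let an FS path be supported in a set $S$ for $0\leq\theta\leq\Theta$, where $\lambda(\Theta)>0$. Let $L\geq1$ be an integer such that
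\[
2^L\geq\min\Bigl\{|S|,\ \ln\frac{\lambda(0)}{\lambda(\Theta)}\Bigr\}
\qquad\text{and}\qquad \delta:=\delta_{|S|}\leq\frac1{100L}.
\]
Let $\x^*$ minimize $\|\y-\A\uu\|$ over the vectors $\uu$ supported in $S$. Then
\begin{equation}\label{e:main}
\sum_{j\in S}\ \max_{0\leq\theta\leq\Theta}
\left(\frac{\langle\A_j,\rr(\theta)\rangle-\bigl(x_j^*-\hat x_j(\theta)\bigr)}{\lambda(\theta)}\right)^2
\leq(14L\delta)^2|S| .
\end{equation}
\end{lemma}
{\em Proof.} See Appendix~\ref{ap:main}. \hfill$\Box$

Suppose that $\vv=\0$ and $S\supseteq\Omega$, so that $\x^*=\x$. When a wrong coordinate first moves, the ratio in~\eqref{e:main} equals $\pm1$. The lemma therefore says that the wrong columns used make up only a small fraction of $S$.

\begin{remark}
Lemma~\ref{l:main} is related to~\cite[Lemma~1]{WenZWTM17}. That proof bounds the best correlation from below by testing the correlations against the error vector, and it uses the RIP to bound a wrong correlation by the norm of the same vector. We use similar estimates, with two differences.
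\begin{enumerate}[i)]
\item The first estimate bounds the norm of the normalized residual $\PP_S\rr/\lambda$. Along an FS path this norm increases whenever the normalized residual moves. Hence the same estimate also limits the total amount of motion.
\item We apply the second estimate to increments of the normalized error, rather than to the error at one instant. The dyadic argument of Rademacher and Menshov (see~\cite{KasS89}) then places the maximum inside the sum in~\eqref{e:main}, at the cost of the factor $L$.
\end{enumerate}
The step that links the two is a bound on the quadratic variation of the normalized error that does not grow with the length of the path.
\end{remark}

\section{Main Analysis}\label{s:main}

\subsection{Sufficient condition}

We measure the noise by a number $\epsilon\geq0$ such that
\begin{equation}\label{e:noise}
\|\A_S^T\vv\|\leq\sqrt{2K}\,\epsilon\quad\text{whenever }|S|\leq2K .
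\end{equation}
This holds if $\|\A^T\vv\|_\infty\leq\epsilon$. It also holds if $\|\vv\|\leq\sqrt K\epsilon$ and $\delta_{2K}\leq1$.

\begin{theorem}\label{t:suff}
Let $\x$ be $K$-sparse, let $\vv$ satisfy~\eqref{e:noise}, and let $\tau>0$ with $\tau\geq6\epsilon$. Put $R=\max\{1,\|\A^T\y\|_\infty/\tau\}$, and suppose that
\begin{equation}\label{e:delta}
\delta_{2K}\leq\frac1{100L},\qquad L=\bigl\lceil\log_2\min\{2K,\ 2+\ln R\}\bigr\rceil .
\end{equation}
Then every FS path, stopped as soon as $\lambda\leq\tau$, uses fewer than $K$ wrong columns in total, and its output satisfies
\[
\|\hx-\x\|\leq2\sqrt K\,\tau .
\]
\end{theorem}
{\em Proof.} See Appendix~\ref{ap:suff}. \hfill$\Box$

Letting $\tau\to0$ with $\epsilon=0$ gives exact recovery.

\begin{corollary}\label{c:exact}
If $\delta_{2K}\leq1/(100\lceil\log_22K\rceil)$, then for every $K$-sparse $\x$, every FS path for $\y=\A\x$ has endpoint $\x$.
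\end{corollary}

\begin{remark}
A matrix with independent symmetric entries $\pm1/\sqrt m$ has $\delta_{2K}\leq\delta$ with high probability once $m\geq C\delta^{-2}K\ln(en/K)$~\cite[Ch.~9]{FouR13}. Thus $O(K\ln^2(2K)\ln(en/K))$ measurements let FS recover all $K$-sparse signals, where~\eqref{e:wen} gives $O(K^2\ln(en/K))$.

If $\vv\sim\mathcal N(\0,\sigma^2\I)$, Gaussian concentration and a union bound over $S$ give~\eqref{e:noise} with $\epsilon=C\sigma\sqrt{\ln(en/K)}$ with high probability. With $\tau=6\epsilon$, Theorem~\ref{t:suff} then yields
\[
\|\hx-\x\|^2=O\bigl(\sigma^2K\ln(en/K)\bigr),
\]
which is the minimax order~\cite{RasWY11}. No lower bound on the nonzero entries of $\x$ is needed.
\end{remark}

The guarantee carries over to positive step sizes.

\begin{theorem}\label{t:disc}
Under the assumptions of Theorem~\ref{t:suff}, run Algorithm~\ref{a:FS} with the stopping rule $\|\A^T\rr^k\|_\infty\leq2\tau$ and with steps that are bounded away from zero and satisfy
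\[
h_k\leq h:=\frac{\tau^2}{128\sqrt K\|\y\|}.
\]
Then the algorithm stops, it uses fewer than $K$ wrong columns, and $\|\hx^k-\x\|\leq4\sqrt K\,\tau$.
\end{theorem}
{\em Proof.} See Appendix~\ref{ap:disc}. \hfill$\Box$

In particular, Theorem~\ref{t:disc} covers boosting with any learning rate $\nu\leq\min\{1,h/\|\y\|\}$, since its steps lie between $2\nu\tau$ and $\nu\|\y\|$ until it stops.

\subsection{Worst-case necessary condition}

We now show that no absolute bound on a RIC, of any order, guarantees recovery by FS. The numerical constants have not been optimized.

\begin{theorem}\label{t:fail}
For all integers $K\geq e^{130}$ and $s\geq1$, there are a matrix $\A$ with unit columns and
\[
\delta_s\leq\frac{50}{\ln K},
\]
and a $K$-sparse vector $\x$, such that no FS path for $\y=\A\x$ has endpoint $\x$.
\end{theorem}
{\em Proof.} See Appendix~\ref{ap:fail}. \hfill$\Box$

The mechanism is as follows. As in the extremal examples for OMP in~\cite{Mo15,WenZWTM17}, a wrong column is tuned so that its correlation just reaches the largest one. Here this happens only briefly, and the column receives a tiny coefficient. Much later, $\lambda$ falls to the size of that coefficient. The column then behaves like one more entry of the signal, and it helps to trigger further wrong columns. The process can be continued until the error is no longer $s$-sparse. The brief peaks are produced by the discrete Hilbert kernel, which also underlies Menshov's example showing that the Rademacher--Menshov logarithm is needed~\cite{KasS89}.

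The same construction shows that the dependence on $R$ in~\eqref{e:delta} has the right order.

\begin{theorem}\label{t:noise}
Let $K\geq K_1\geq e^{130}$ and $M\geq1$ be integers, and let $\epsilon>0$. There are a square matrix $\A$ with unit columns, a $K$-sparse $\x$, and a noise vector $\vv$, with
\[
\|\A^T\A-\I\|\leq\frac{30}{\ln K_1},\qquad \|\A^T\vv\|_\infty\leq\epsilon,\qquad
\ln\frac{\|\A^T\y\|_\infty}{\epsilon}\leq(MK_1)^2,
\]
such that the FS path satisfies $\|\hx(\theta)-\x\|\geq\sqrt{MK}\,\epsilon$ for all $\theta\geq0$.
\end{theorem}
{\em Proof.} See Appendix~\ref{ap:noise}. \hfill$\Box$

\begin{remark}
Consider the instances with $\|\A^T\vv\|_\infty\leq\epsilon$ and $\|\A^T\y\|_\infty\leq R_0\epsilon$, and suppose that $\Lambda=\min\{K,\ln R_0\}$ is large. By Theorem~\ref{t:suff}, there is an absolute $c>0$ such that $\delta_{2K}\leq c/\ln\Lambda$ guarantees an error of at most $12\sqrt K\epsilon$. Theorem~\ref{t:noise} with $M=K_1=\lfloor\Lambda^{1/4}\rfloor$ gives such an instance on which all RICs are at most $121/\ln\Lambda$, yet the error is at least $\frac12\Lambda^{1/8}\sqrt K\epsilon$ at every time. The Lasso has error $O(\sqrt K\epsilon)$ on that instance. So the threshold is of order $1/\ln\Lambda$.
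\end{remark}

\section{Conclusion}\label{s:con}

The RIC threshold for uniform recovery by FS is of order $1/\log K$. It lies strictly between the order $1/\sqrt K$, which rules out all wrong selections, and the constant order, which suffices for $\ell_1$ minimization. With noise, the threshold is of order $1/\log\min\{K,\log R\}$. On nearly isometric designs, FS can therefore fall behind the Lasso's error bound only at extremely large signal-to-noise ratios. We have not determined the best constants, nor the largest step size for which Theorem~\ref{t:disc} holds.

\appendices

\section{Proof of Lemma~\ref{l:main}}\label{ap:main}

We need three auxiliary lemmas. The first collects standard facts. FS is the subgradient flow of $\rr\mapsto\|\A^T\rr\|_\infty$ (see~\cite{FreGM17} for the discrete version). Such flows are nonexpansive~\cite{Bre73}, and their Rayleigh quotients are monotone~\cite{BunB20}. We include the short proofs. An \emph{$\eta$-path} is defined as in~\eqref{e:path}, with the equality relaxed to $\langle\A^T\rr,\hx'\rangle\geq\lambda-\eta$.

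\begin{lemma}\label{l:basic}
\begin{enumerate}[(a)]
\item The unit-speed linear interpolation of Algorithm~\ref{a:FS} with steps at most $h$ is a $2h$-path. FS paths exist.
\item If $\rr$ is the residual of an FS path for $\y$, and $\tr$ that of an $\eta$-path for $\tilde\y$, then
\[
\|\rr(\theta)-\tr(\theta)\|^2\leq\|\y-\tilde\y\|^2+2\eta\theta .
\]
In particular, all FS paths for $\y$ have the same residual. It depends continuously on $\A$, uniformly on bounded intervals.
\item While $\lambda>0$, we have $\langle\rr,\rr'\rangle=-\lambda$ and $\lambda'=-\|\rr'\|^2\leq-c$ almost everywhere, where $c>0$ depends only on $\A$. On an interval where the path is supported in $S$, the vector $\p=\PP_S\rr/\lambda$ satisfies
\begin{equation}\label{e:energy}
\frac{d}{dt}\|\p\|^2=2\|\dot\p\|^2 .
\end{equation}
\end{enumerate}
\end{lemma}

{\em Proof.} (a) During one step, every correlation changes by at most $h$, which gives the first claim. The defining inequality can be written as $-(\|\rr\|^2/2)'\geq\lambda-2h$. Its integrated form passes to locally uniform limits as $h\to0$, and such limits exist by the Arzel\`a--Ascoli theorem. The reverse inequality in~\eqref{e:path} follows from $\|\hx'\|_1\leq1$.

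(b) We have
\[
\tfrac12(\|\rr-\tr\|^2)'=-\langle\A^T\rr-\A^T\tr,\hx'-\tx'\rangle
\leq-\lambda+\lambda+\tilde\lambda-(\tilde\lambda-\eta)=\eta .
\]
For FS paths with the same data and two matrices whose columns differ by at most $\zeta$ in norm, the same computation gives the bound $\zeta(\|\rr\|+\|\tr\|)\leq2\zeta\|\y\|$.

(c) The first identity restates~\eqref{e:path}. If $\hat x_j'(\theta)\neq0$ has sign $\sigma_j$, then $\sigma_j\langle\A_j,\rr\rangle-\lambda$ attains its maximum value $0$ at $\theta$. Hence $\sigma_j\langle\A_j,\rr'\rangle=\lambda'$ wherever the derivatives exist. Multiplying by $|\hat x_j'|$ and summing gives $\lambda'=-\|\rr'\|^2$. The projection of $\rr$ onto the range of $\A$ has norm at most $C\lambda$, with $C$ depending only on $\A$. So the first identity gives $\|\rr'\|\geq1/C$, and the change of variable from $\theta$ to $t$ is locally bi-Lipschitz.

Finally, $\dot\theta=\lambda/\|\rr'\|^2$ and $\PP_S\rr'=\rr'$, so $\dot\p=\p+\rr'/\|\rr'\|^2$. Since $\langle\p,\rr'\rangle=-1$, we get $\langle\dot\p,\rr'\rangle=0$, and therefore $\langle\dot\p,\p\rangle=\|\dot\p\|^2$. \hfill$\Box$

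For a Lipschitz curve $\f$ on a compact interval $I$, define
\[
V_{\f}(I)=\sup\sum_i\|\f(t_{i+1})-\f(t_i)\|^2,\qquad
D_{\f}(I)=\int_I\|\dot\f\|^2dt,\qquad W_{\f}=V_{\f}+D_{\f},
\]
where the supremum is over all partitions of $I$. All three are finite and superadditive over adjacent intervals.

\begin{lemma}\label{l:RM}
Let $\f:I\to\mathbb{R}^N$ be Lipschitz, and let $L\geq1$ be an integer with $2^L\geq\min\{N,|I|\}$. Then
\[
\sum_{j=1}^N(\osc_If_j)^2\leq16L^2\,W_{\f}(I).
\]
\end{lemma}

{\em Proof.} Split $I$ into $2^L$ cells as follows. If $2^L\geq|I|$, take cells of equal length. An increment of $f_j$ within a cell is then at most $D_{f_j}(I)^{1/2}$ in modulus. Otherwise $2^L\geq N$, and we take cells on each of which $V_{\f}\leq2^{-L}V_{\f}(I)$. This is possible because $V_{\f}$ is superadditive and $V_{\f}([a,t])^{1/2}$ is Lipschitz in $t$. An increment of $f_j$ within a cell is then at most $(V_{\f}(I)/N)^{1/2}$. In both cases, these bounds form a vector, indexed by $j$, of norm at most $W_{\f}(I)^{1/2}$.

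For $0\leq l<L$, group the cells into consecutive blocks of $2^l$. Let $a_{lj}^2$ be the sum of the squared increments of $f_j$ over these blocks, so that $\sum_ja_{lj}^2\leq V_{\f}(I)$. Every subinterval of $I$ is a nonoverlapping union of at most two parts of cells and at most two blocks of each size. The blocks contribute at most $\sqrt2\sum_la_{lj}$ to the increment of $f_j$. By the triangle inequality in $\mathbb{R}^N$,
\[
\Bigl(\sum_j(\osc_If_j)^2\Bigr)^{1/2}\leq(\sqrt2L+2)\,W_{\f}(I)^{1/2}\leq4L\,W_{\f}(I)^{1/2}.
\]
This proves the lemma. \hfill$\Box$

\begin{lemma}\label{l:scalar}
Let $w$ and $f$ be real Lipschitz functions on $I=[a,b]$. Suppose that, almost everywhere, $\dot w\geq w$ where $w+f\neq1$, and $\dot w\leq w$ where $w+f\neq-1$. Then
\[
|w(b)-w(a)|\leq2\osc_If+\sqrt{8D_w(I)} .
\]
\end{lemma}

{\em Proof.} If $w$ has a zero, remove the interval between its first and last zeros, over which the increment is $0$. At most two intervals remain, and $w$ does not change sign on either. Consider one of them. By symmetry we may assume that $w\geq0$ there.

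Between the first and last times at which $w+f=1$, if there are any, $w$ changes by at most $\osc_If$. This leaves at most two intervals $[c,d]$ in whose interiors $w+f\neq1$. On each of them $\dot w\geq w\geq0$, so
\[
(w(d)-w(c))^2\leq w(d)^2-w(c)^2=2\int_c^dw\dot w\,dt\leq2D_w([c,d]).
\]
There are at most four such intervals in all, and the Cauchy--Schwarz inequality finishes the proof. \hfill$\Box$

{\em Proof of Lemma~\ref{l:main}.} Let $N=|S|$ and $T=\ln(\lambda(0)/\lambda(\Theta))$. For $t\in[0,T]$, put
\[
\w=\frac{(\x^*-\hx)_S}{\lambda},\qquad \p=\A_S\w=\frac{\PP_S\rr}{\lambda},\qquad
\f=(\A_S^T\A_S-\I)\w,\qquad \g=\w+\f=\frac{\A_S^T\rr}{\lambda}.
\]
The left-hand side of~\eqref{e:main} is $\sum_j\max_tf_j^2$.

Since $\|\g\|_\infty\leq1$, testing $\g$ against $\w$ gives
\[
(1-\delta)\|\w\|^2\leq\|\p\|^2=\langle\w,\g\rangle\leq\|\w\|_1\leq\sqrt N\|\w\|.
\]
Hence
\begin{equation}\label{e:size}
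\|\w\|\leq\frac{\sqrt N}{1-\delta},\qquad \|\p\|^2\leq\frac N{1-\delta}.
\end{equation}
By~\eqref{e:energy} and~\eqref{e:size},
\begin{equation}\label{e:D}
D_{\w}([0,T])\leq\frac{D_{\p}([0,T])}{1-\delta}\leq\frac{N}{2(1-\delta)^2}.
\end{equation}

Let $I=[a,b]\subseteq[0,T]$. Since $\|\A_S^T\A_S-\I\|\leq\delta$, we have $W_{\f}(I)\leq\delta^2W_{\w}(I)$, and Lemma~\ref{l:RM} gives
\begin{equation}\label{e:osc}
\sum_j(\osc_If_j)^2\leq16L^2\delta^2\,W_{\w}(I).
\end{equation}
Next, $\dot w_j=w_j-\lambda^{-1}d\hat x_j/dt$. The coordinate $\hat x_j$ increases only where $g_j=1$ and decreases only where $g_j=-1$. So Lemma~\ref{l:scalar} applies to each pair $(w_j,f_j)$. Squaring, summing over $j$, and using~\eqref{e:osc}, we obtain
\[
\|\w(b)-\w(a)\|^2\leq128L^2\delta^2\,W_{\w}(I)+16D_{\w}(I).
\]
Sum this over a partition of $[0,T]$, use superadditivity, and take the supremum. On $[0,T]$, this gives
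\[
W_{\w}\leq128L^2\delta^2\,W_{\w}+17D_{\w}.
\]
As $L\delta\leq1/100$, it follows from~\eqref{e:D} that $W_{\w}([0,T])\leq9N$. Finally, by~\eqref{e:size} and~\eqref{e:osc},
\[
\Bigl(\sum_j\max_tf_j^2\Bigr)^{1/2}\leq\|\f(0)\|+12L\delta\sqrt N\leq14L\delta\sqrt N ,
\]
which is~\eqref{e:main}. \hfill$\Box$

\section{Proof of Theorem~\ref{t:suff}}\label{ap:suff}

Suppose that $S\supseteq\Omega$, $|S|\leq2K$, and $\uu$ is supported in $S$. Then $\A_S^T\A_S(\x-\uu)_S=\A_S^T(\y-\A\uu)-\A_S^T\vv$, and so
\begin{equation}\label{e:err}
\|\x-\uu\|\leq\frac{\sqrt{2K}}{0.99}\bigl(\|\A_S^T(\y-\A\uu)\|_\infty+\epsilon\bigr).
\end{equation}
If $\lambda(0)\leq\tau$, the theorem follows from~\eqref{e:err} with $\uu=\0$. Otherwise define $\Theta$ by $\lambda(\Theta)=\tau$, and let
\begin{equation}\label{e:J}
J=\bigl\{j\notin\Omega:\ |\langle\A_j,\rr(\theta)\rangle|\geq\lambda(\theta)/2\ \text{ for some }\theta\leq\Theta\bigr\}.
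\end{equation}
For $j\in J$, let $\theta_j$ be the first such time. Then $\hat x_j=0$ on $[0,\theta_j]$, and the path is supported in $\Omega\cup J$ on $[0,\Theta]$.

We claim that $|J|<K$. If not, let $J_0$ consist of $K$ indices of $J$ with the smallest times $\theta_j$, and let $\Theta_0$ be the largest of these $K$ times. On $[0,\Theta_0]$ the path is supported in $S=\Omega\cup J_0$, and $|S|\leq2K$. So Lemma~\ref{l:main} applies. Write $f_j$ for the ratio in~\eqref{e:main}. Evaluating it at $\theta_j$ gives
\[
\frac12\leq\frac{|x_j^*|}{\tau}+\max_{\theta\leq\Theta_0}|f_j|,\qquad j\in J_0 .
\]
Now $\x$ vanishes on $J_0$, and $\|\x^*-\x\|\leq\sqrt{2K}\epsilon/0.99$ by~\eqref{e:err}. Taking the Euclidean norm over $J_0$, we get
\[
\frac{\sqrt K}2\leq\frac{\sqrt{2K}}{6\cdot0.99}+0.14\sqrt{2K}<0.44\sqrt K,
\]
a contradiction.

Thus $|J|<K$. Applying~\eqref{e:err} with $S=\Omega\cup J$ and $\uu=\hx(\Theta)$ bounds the error by $\sqrt{2K}(\tau+\epsilon)/0.99\leq2\sqrt K\tau$. \hfill$\Box$

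\section{Proof of Theorem~\ref{t:disc}}\label{ap:disc}

If the algorithm stops at $k=0$, use~\eqref{e:err}. Otherwise $\|\y\|\geq\lambda(0)>\tau$, and so $h\leq\tau/128$. Take an FS path, with $\Theta$ and $J$ as in~\eqref{e:J}, and put $S=\Omega\cup J$. By Lemma~\ref{l:basic}(c) and~\eqref{e:size},
\[
\|\PP_S\rr\|'=-\frac{\lambda}{\|\PP_S\rr\|}\leq-\frac1{2\sqrt K}\quad\text{on }[0,\Theta].
\]
Hence $\Theta\leq2\sqrt K\|\y\|$.

Let $\vartheta_k=h_1+\dots+h_k$. If $\vartheta_k\leq\Theta$, then Lemma~\ref{l:basic}(a) and (b) give
\[
\|\rr^k-\rr(\vartheta_k)\|\leq\sqrt{4h\Theta}\leq\tau/4 .
\]
An index $j$ selected from $\rr^k$ therefore satisfies $|\langle\A_j,\rr(\vartheta_k)\rangle|\geq\lambda(\vartheta_k)-\tau/2\geq\lambda(\vartheta_k)/2$, so $j\in S$.

If $\Theta-h<\vartheta_k\leq\Theta$, then $\|\A^T\rr^k\|_\infty\leq\tau+h+\tau/4\leq2\tau$, because $\lambda$ is $1$-Lipschitz. So the algorithm stops with $\vartheta_k\leq\Theta$, having used only indices in $S$. By~\eqref{e:err}, its error is at most $\sqrt{2K}(2\tau+\epsilon)/0.99\leq4\sqrt K\tau$. \hfill$\Box$

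\section{Proof of Theorem~\ref{t:fail}}\label{ap:fail}

We first build a square matrix on which FS uses every column, and then append one more column. Fix an integer $K_1\geq e^{130}$ and an even $N\geq K_1$. Let $j_0=4\ell+2$ be the largest integer of this form that is at most $K_1$. Put
\[
\beta=\frac{13}{\ln K_1}\leq\frac1{10},\qquad \gamma=N^{-2},\qquad \rho=N^{-5}.
\]
We use the fact that $N$ is large without further comment. From now on, $\p=\rr/\lambda$.

\subsection{A family of matrices}

For odd $j$ with $j_0<j<N$, call $j$ and $j+1$ \emph{twins}, and put $c_j=j-1-\ell$ and $c_{j+1}=j-2-3\ell$. The two formulas give numbers of opposite parity, so all these centers are distinct. Let $\bar\jmath$ denote the twin of $j$. For $j>j_0$, define $\bphi_j\in\mathbb{R}^N$ by
\[
\phi_j(i)=\frac1{H\,(c_j+\frac12-i)}\quad\text{for }c_j-\ell<i\leq c_j+\ell,
\qquad H=\sum_{d=1}^{\ell}\frac1{d-\frac12}\geq\ln(2\ell+1),
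\]
with all other entries zero. The entries of $\bphi_j$ sum to zero. The partial sums $\langle\bphi_j,\1_i\rangle$ lie in $[0,1]$ and equal $1$ at $i=c_j$. The vectors of two twins are supported on disjoint intervals, which precede both twins.

The $\bphi_j$ are distinct translates of one sequence. Its Fourier transform at frequency $2\xi$ has modulus $4|G(\xi)|/H$, where
\[
G(\xi)=\sum_{d=1}^{\ell}\frac{\sin(2d-1)\xi}{2d-1}=\int_0^\xi\frac{\sin2\ell u}{2\sin u}\,du .
\]
On $[0,\pi/2]$ the lobes of the integrand alternate in sign and decrease in area. By symmetry, $|G|\leq G(\pi/(2\ell))\leq\pi/2$ everywhere. So the matrix with columns $\bphi_j$ has norm at most $2\pi/H\leq\beta/2$, where we used $2\ell+1\geq K_1/3$.

Given parameters $\alpha_j\in[1-\gamma,1+\gamma]$, let $\B$ have the columns
\[
\bb_j=\0\quad(j\leq j_0),\qquad \bb_j=(1-\gamma)\bphi_{\bar\jmath}-\alpha_j\bphi_j\quad(j>j_0).
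\]
Then $\B$ is strictly upper triangular and $\|\B\|\leq\beta$. Define
\[
\A=\Z^{-1}(\I+\B),\qquad \Z=\operatorname{diag}(z_1,\dots,z_N),\qquad z_j=(1-\|\Z^{-1}\bb_j\|^2)^{-1/2}.
\]
The last formula is a recursion, because $\bb_j$ involves only earlier coordinates, and it gives $1-\beta^2\leq z_j^{-2}\leq1$. The columns of $\A$ have unit norm, and $\A_j=\e_j$ for $j\leq j_0$. The singular values of $\A$ lie in $[(1-\beta)\sqrt{1-\beta^2},\,1+\beta]\subset[0.89,1.1]$, so
\begin{equation}\label{e:gram}
\|\A^T\A-\I\|\leq2.1\beta\leq30/\ln K_1 .
\end{equation}
Let $\A^{(j)}$ consist of the first $j$ columns. It depends only on the parameters with index at most $j$. Its range is spanned by $\e_1,\dots,\e_j$, and we write $\PP_j$ for the projector onto this range.

Put $\p_i=\Z\1_i$, so that $\|\p_i\|\leq1.01\sqrt N$. Since $\langle\A_j,\p_i\rangle=\langle\e_j+\bb_j,\1_i\rangle$, we have
\begin{equation}\label{e:one}
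\langle\A_j,\p_i\rangle=1\qquad(j\leq i),
\end{equation}
and, for $j>j_0$,
\begin{equation}\label{e:profile}
-\alpha_j\leq\langle\A_j,\p_i\rangle\leq1-\gamma\quad(i<j),\qquad
\langle\A_j,\p_{c_j}\rangle=-\alpha_j,\qquad \langle\A_j,\p_{j-1}\rangle=0 .
\end{equation}

The purpose of the twins is to make the coefficients of $\p_i$ positive. We have $\|\bb_j+\bb_{\bar\jmath}\|\leq2\gamma\beta$, and hence $|z_j^{-2}-z_{\bar\jmath}^{-2}|\leq4\gamma\beta^2$. It follows that $\|z_j^2\bb_j+z_{\bar\jmath}^2\bb_{\bar\jmath}\|\leq\gamma$. At most one nonzero term of $\B\Z^2\1_i=\sum_{j\leq i}z_j^2\bb_j$ is unpaired, so $\|\B\Z^2\1_i\|\leq N\gamma+1.02\beta\leq0.11$. Therefore
\[
\w^{(i)}:=\A^{-1}\p_i=\Z^2\1_i-(\I+\B)^{-1}\B\Z^2\1_i
\]
has its first $i$ entries in $[3/4,5/4]$, and its other entries are zero.

This has two consequences. First, if $\q=\PP_j\q$ and $(\A^{(j)})^T\q$ has nonnegative entries, then
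\begin{equation}\label{e:cone}
\langle\p_j,\q\rangle\geq\tfrac34\|(\A^{(j)})^T\q\|_1\geq\tfrac12\|\q\| .
\end{equation}
Second, by~\eqref{e:one}, an FS path for $\A^{(j)}$ that reaches $\p=\p_j$ stays there, since $\hx'=\w^{(j)}/\|\w^{(j)}\|_1$ then satisfies~\eqref{e:path} and the residual is unique.

\begin{lemma}\label{l:capture}
For an FS path for $\A^{(j)}$ with arbitrary data, put $\q=\lambda\p_j-\PP_j\rr$. Suppose that $\|\q\|\leq\kappa\lambda_1$ at level $\lambda=\lambda_1>0$, where $\kappa\leq1/4$. Then $\|\q\|\leq\kappa\lambda$ for $\lambda\leq\lambda_1$, and $\q=\0$ for $\lambda\leq\lambda_1/2$.
\end{lemma}

{\em Proof.} For $i\leq j$, we have $\langle\A_i,\q\rangle=\lambda-\langle\A_i,\rr\rangle\geq0$. As long as $\|\q\|<\lambda$, all the correlations are positive. Every moving coordinate then has $\langle\A_i,\q\rangle=0$, so $\langle\q,\rr'\rangle=0$. By~\eqref{e:cone} and $\lambda'<0$,
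\[
\langle\q,\q'\rangle=\lambda'\langle\q,\p_j\rangle\leq\tfrac12\lambda'\|\q\| .
\]
Thus $\|\q\|\leq\max\{0,\kappa\lambda_1-(\lambda_1-\lambda)/2\}\leq\kappa\lambda$. In particular, the condition $\|\q\|<\lambda$ persists while $\lambda>0$, and both claims follow. \hfill$\Box$

\subsection{Choice of the parameters}

Let $\x=\sum_{i\leq j_0}\rho^i\e_i$, so that $\y=\A\x=\x$. For $j>j_0$ we have $|\langle\A_j,\y\rangle|\leq\beta\|\y\|<\rho$. Hence $\lambda(0)=\rho$ for each of the matrices $\A^{(j)}$, $j\geq j_0$. Let $\Gamma_j$ be the polygonal line through $\p_1,\dots,\p_j$, and put $\kappa_j=jN\rho\leq N^{-3}<\gamma$.

\begin{lemma}\label{l:tune}
The parameters can be chosen so that, for $j_0\leq j\leq N$, the FS path for $\A^{(j)}$ and $\y$ has the following properties:
\begin{enumerate}[(i)]
\item $\p$ always lies within distance $\kappa_j$ of $\Gamma_j$;
\item $\p$ passes within distance $\kappa_j$ of each of $\p_1,\dots,\p_j$;
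\item $\p=\p_j$ whenever $0<\lambda\leq\rho^j$.
\end{enumerate}
\end{lemma}

{\em Proof.} For $j=j_0$ the columns are orthonormal, so $\rr=\sum_{i\leq j_0}\min\{\lambda,\rho^i\}\e_i$. The claims hold, even with $2\rho$ in place of $\kappa_j$.

Assume them for some $j<N$. Let $\rr,\lambda,\p$ refer to the path for $\A^{(j)}$, and define $\Theta$ by $\lambda(\Theta)=\rho^j$. By (iii), the times in (ii) can be taken in $[0,\Theta]$. Tildes refer to the path for $\A^{(j+1)}$, which depends on $\alpha=\alpha_{j+1}$. Put
\[
\mu(\theta)=\int_0^\theta|\tilde x_{j+1}'| .
\]

\emph{Step 1: the two paths are close while $\mu$ is small.} Let $F(\uu)=\|(\A^{(j)})^T\uu\|_\infty$, define $\tilde F$ in the same way from $\A^{(j+1)}$, and put $\Delta=\tilde F-F$. The function $\Delta$ is nonnegative and $2$-Lipschitz. For $\dd=\tr-\rr$, it follows from~\eqref{e:path} and $0\leq\mu'\leq1$ that
\begin{align*}
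\langle\dd,\dd'\rangle
&\leq-\tilde F(\tr)+F(\tr)+\bigl[(1-\mu')F(\rr)+\mu'\tilde F(\rr)\bigr]-F(\rr)\\
&=\mu'\Delta(\rr)-\Delta(\tr)\leq2\mu'\|\dd\| .
\end{align*}
Hence $\|\dd\|\leq2\mu$. The function $\Delta(\tr(\theta))$ is $2$-Lipschitz and vanishes at $\theta=0$. Wherever it is positive, only the new coordinate moves, so $\mu'=1$. Thus $\Delta(\tr)\leq2\mu$, and $|\tilde\lambda-\lambda|\leq\Delta(\tr)+\|\dd\|\leq4\mu$.

Suppose that $\theta\leq\Theta$ and $\mu(\theta)\leq2\rho^{j+1}$. Then $\mu\leq2\rho\lambda$, and $\|\p\|\leq2\sqrt N$ by (i). Therefore
\begin{equation}\label{e:close}
\|\tp-\p\|=\frac{\|\dd+(\lambda-\tilde\lambda)\p\|}{\tilde\lambda}\leq\frac{4\rho+16\sqrt N\rho}{1-8\rho}\leq N\rho .
\end{equation}
At such times, (i) and~\eqref{e:profile} give $\langle\A_{j+1},\tp\rangle\leq1-\gamma+\kappa_{j+1}<1$, so the new coordinate can only decrease. Thus
\begin{equation}\label{e:sign}
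\tilde x_{j+1}(\theta)=-\mu(\theta)\quad\text{whenever }\theta\leq\Theta\text{ and }\mu(\theta)\leq2\rho^{j+1}.
\end{equation}

\emph{Step 2: choice of $\alpha$.} Since $\tilde x_{j+1}=-z_{j+1}\tilde r_{j+1}$, Lemma~\ref{l:basic}(b) shows that
\[
\psi(\alpha)=z_{j+1}^{-2}\max_{\theta\leq\Theta}|\tilde x_{j+1}(\theta)|
\]
is continuous.

If $\alpha=1-\gamma$, then (i) and~\eqref{e:profile} give $|\langle\A_{j+1},\p\rangle|<1$ at all times. The old path is then also a path for $\A^{(j+1)}$, and $\psi(\alpha)=0$.

If $\alpha=1+\gamma$, then $\mu(\Theta)>2\rho^{j+1}$. Otherwise, by (ii) and~\eqref{e:close}, $\tp$ would pass within $\kappa_{j+1}$ of $\p_{c_{j+1}}$. At that time $\langle\A_{j+1},\tp\rangle\leq-1-\gamma+\kappa_{j+1}<-1$, contrary to the definition of $\tilde\lambda$. So $\psi(\alpha)\geq2z_{j+1}^{-2}\rho^{j+1}>\rho^{j+1}$ by~\eqref{e:sign}.

We can therefore fix $\alpha$ with $\psi(\alpha)=\rho^{j+1}$. Since $z_{j+1}^2<2$, \eqref{e:sign} shows that $\mu$ never reaches $2\rho^{j+1}$ on $[0,\Theta]$. Hence~\eqref{e:close} holds on all of $[0,\Theta]$, and $\tilde x_{j+1}(\Theta)=-z_{j+1}^2\rho^{j+1}$. Equivalently,
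\[
(\I-\PP_j)\tr(\Theta)=\rho^{j+1}(\p_{j+1}-\p_j).
\]

\emph{Step 3: the path after $\Theta$.} Put $\lambda_1=\tilde\lambda(\Theta)\geq\rho^j/2$. By (iii) and~\eqref{e:close}, $\|\tp(\Theta)-\p_j\|\leq N\rho$. As $\langle\A_{j+1},\p_j\rangle=0$, the level $\lambda_1$ is attained by one of the first $j$ columns. Continue from $\tr(\Theta)$ with the FS path for $\A^{(j)}$. At level $\lambda$, its residual is
\begin{equation}\label{e:after}
\lambda\p_j-\q+\rho^{j+1}(\p_{j+1}-\p_j).
\end{equation}
By Lemma~\ref{l:capture}, $\|\q\|\leq N\rho\lambda$, and $\q=\0$ for $\lambda\leq\lambda_1/2$. The correlation of~\eqref{e:after} with $\A_{j+1}$ equals $\rho^{j+1}-\langle\A_{j+1},\q\rangle$, which is at most $\lambda$ in modulus for $\rho^{j+1}\leq\lambda\leq\lambda_1$. In this range the continuation is therefore the FS path for $\A^{(j+1)}$.

By~\eqref{e:after}, its normalized residual stays within $N\rho$ of the segment $[\p_j,\p_{j+1}]$. It reaches $\p_{j+1}$ at $\lambda=\rho^{j+1}$ and then stays there. Together with~\eqref{e:close} on $[0,\Theta]$, this proves (i)--(iii) for $j+1$. \hfill$\Box$

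\subsection{The last column}

Take $K_1=K$, take $N$ so large that $2\sqrt{s/N}\leq0.4\beta$, and fix $\A$ by Lemma~\ref{l:tune}. Let
\[
\ba=\Z^{-1}\Bigl(\frac{1+\gamma}N\1_N+\xi\sum_{i=1}^N(-1)^i\e_i\Bigr),
\]
where $\xi>0$ is chosen so that $\|\ba\|=1$. Then $\xi\leq1.01/\sqrt N$ and $\|\ba\|_\infty\leq2/\sqrt N$. We show that the matrix $[\A\ \ba]$ and the vector $\x$, extended by a zero, prove the theorem.

Since $\A^T\ba=(\I+\B^T)\Z^{-1}\ba$, we have $\|\A_S^T\ba\|\leq2\sqrt{s/N}+\beta$ for $|S|\leq s$. Together with~\eqref{e:gram}, this shows that $[\A\ \ba]$ has $\delta_s\leq3.5\beta\leq50/\ln K$.

The number $\langle\ba,\p_i\rangle$ equals $(1+\gamma)i/N$ for even $i$, and is smaller by $\xi$ for odd $i$. So $|\langle\ba,\cdot\rangle|\leq1-1/(2N)$ on $\Gamma_{N-1}$. On the last segment,
\[
0\leq\langle\ba,(1-u)\p_N+u\p_{N-1}\rangle\leq1+\gamma-u/N\qquad(0\leq u\leq1).
\]
Along the FS path for $\A$, the quantity $|\langle\ba,\p\rangle|$ starts below $1$ and ends at $1+\gamma$. Let $\theta_1$ be the first time at which it equals $1$. By Lemma~\ref{l:tune}(i), $\p(\theta_1)$ is within $N^{-3}$ of a point of $\Gamma_N$. That point must lie on the last segment, with $u\leq2/N$. Hence
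\[
\|\p(\theta_1)-\p_N\|\leq3/N,\qquad \|\p(\theta_1)\|^2\geq\|\p_N\|^2-1/20 .
\]

Now take any FS path for $[\A\ \ba]$. By uniqueness of the residual, it agrees with the path for $\A$ up to time $\theta_1$. Afterwards $\|\p\|$ is nondecreasing, by~\eqref{e:energy}. Moreover, $\q=\p_N-\p$ has $\A^T\q\geq\0$ entrywise. So~\eqref{e:cone} gives
\[
\frac1{20}\geq\|\p_N\|^2-\|\p\|^2=2\langle\p_N,\q\rangle-\|\q\|^2\geq\|\q\|-\|\q\|^2 .
\]
This excludes $\|\q\|=1/4$. By continuity, $\|\q\|<1/4$ from $\theta_1$ on, and therefore $\langle\ba,\p\rangle>0$. So the coefficient of $\ba$ never decreases.

If this coefficient remained zero, then by~\eqref{e:path} the path would be an FS path for $\A$ with the same $\lambda$. It would reach $\p=\p_N$, which is impossible because $\langle\ba,\p_N\rangle>1$. Hence the endpoint has a positive coefficient on $\ba$, whereas the signal does not. \hfill$\Box$

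\section{Proof of Theorem~\ref{t:noise}}\label{ap:noise}

Take $N=14MK_1$, and let $\A$ and $\x$ be given by Lemma~\ref{l:tune}. The statement is invariant under a common scaling of $\x$, $\vv$ and $\epsilon$, so we may assume that $\epsilon=\rho^{N+1}$. Write $\w=\w^{(N)}$, and define $\vv$ by
\[
\A^T\vv=\tfrac45\epsilon\,(w_2,-w_1,w_4,-w_3,\dots,w_N,-w_{N-1})^T .
\]
Each entry has modulus between $0.6\epsilon$ and $\epsilon$. Thus
\[
\|\A^T\vv\|_\infty\leq\epsilon,\qquad \langle\vv,\p_N\rangle=\langle\A^T\vv,\w\rangle=0,\qquad
0.5\sqrt N\epsilon\leq\|\vv\|\leq1.2\sqrt N\epsilon .
\]
For $\y=\A\x+\vv$, we also have $\ln(\|\A^T\y\|_\infty/\epsilon)\leq\ln(2N^{5N})\leq(MK_1)^2$.

Consider the time at which the noise-free residual equals $\rho^N\p_N$. By Lemma~\ref{l:basic}(b), the noisy residual $\rr$ is then within $\|\vv\|$ of this vector. Its level $\lambda_1$ satisfies $|\lambda_1-\rho^N|\leq\|\vv\|$, and so
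\[
\lambda_1\geq\rho^N/2,\qquad \|\lambda_1\p_N-\rr\|\leq(\|\p_N\|+1)\|\vv\|\leq\lambda_1/4 .
\]
By Lemma~\ref{l:capture}, $\rr=\lambda\p_N$ for $\lambda\leq\lambda_1/2$, so $\rr$ is orthogonal to $\vv$ in this range. For $\lambda\geq\lambda_1/2$, we have instead $\|\rr\|\geq\lambda\geq2\|\vv\|$. In both cases
\[
\|\A(\hx-\x)\|=\|\vv-\rr\|\geq\|\vv\| ,
\]
and hence $\|\hx(\theta)-\x\|\geq0.4\sqrt N\epsilon$ for all $\theta$.

Finally, take the direct sum of $Q=\lfloor K/K_1\rfloor\geq K/(2K_1)$ copies of this instance. Its signal is $K$-sparse, and~\eqref{e:gram} and the bounds on $\|\A^T\vv\|_\infty$ and $\|\A^T\y\|_\infty$ are unchanged. The curve that equals $\hx(\theta/Q)$ in every block satisfies~\eqref{e:path}. It is the only FS path, because the matrix is invertible. Its error is always at least $0.4\sqrt{QN}\epsilon\geq0.4\sqrt{7MK}\epsilon\geq\sqrt{MK}\epsilon$. \hfill$\Box$

\end{document}
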